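\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\kk}{\mathsf{k}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bB}{\mathfrak{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Rel}{\operatorname{Rel}}
\newcommand{\qt}{\widetilde{q}}
\newcommand{\ct}{\widetilde{\chi}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\pr}[2]{\langle #1,\al_{#2}^{\vee}\rangle}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lema}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{obs}[theorem]{Remark}

\begin{document}

\title[Nichols algebras with standard braiding]{A short proof of the
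presentation of Nichols algebras with standard braiding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 \emph{Mathematics Subject Classification:} 17B37, 16T05.
\emph{Key words and phrases:} Nichols algebras, defining relations,
Weyl groupoid.}

\begin{abstract}
Angiono presented by generators and relations the Nichols algebras of
standard braided vector spaces of finite type. We give a short proof,
based on a rank one argument that describes how the degree of a minimal
relation moves under a reflection. The proof also shows that the original
statement has to be amended in types $C$, $D$, $E$, $F$ and $G$ at certain
roots of unity of small order. We prove the amended statement, and we prove
that the amendments are necessary.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section*{Introduction}

The classification of pointed Hopf algebras by the method of
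Andruskiewitsch and Schneider \cite{AS} requires defining relations for
Nichols algebras of diagonal type; see \cite[Question 5.9]{An}. For the
standard braidings of \cite{AA1}, which include those of Cartan type, such
relations are the main result of \cite{A1}. The proof there classifies the
braidings and computes commutators of root vectors in types $A$, $B$ and
$G_2$. In Cartan type it computes the coproducts of the relations, in order
to build an intermediate Hopf algebra, and checks that this algebra is
stable under reflections. Angiono later treated all finite root systems. He
gave a general presentation in \cite{A2} and reduced it to an explicit list
in \cite{A3}, using Lusztig isomorphisms and Heckenberger's classification;
see also the survey \cite{AA2}.

Here we first find the \emph{degrees} in which a relation can be needed,
and only then write down the relations. Our contributions are the following.

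\begin{itemize}
\item We show that the minimal relations of $\bB(V)$ and those of its
reflection $\bB(V_i)$ are the cokernels of two operators $E$, $F$ on one
vector space (Lemma \ref{key}). These operators satisfy the commutation
rule of quantum $\mathfrak{sl}_2$. Hence the degree of a minimal relation
comes from a smaller one, and an induction on the Dynkin diagram lists all
such degrees.

\medbreak
\item We deduce the presentation for every standard braiding of finite type
(Theorem \ref{main}). No coproduct is computed, and we need no intermediate
Hopf algebra, no table of commutators and no classification of braidings.

\medbreak
\item We correct the statement of \cite{A1}, to whose arXiv version of
April 2008 we refer. Let $q$ be the label of a short simple root. Relations
are missing there in Cartan types $D$, $E$ when $q=-1$, and in types
$C_\theta$ ($\theta\ge3$), $F_4$ when $q$ has order $3$ or $4$. In type
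$G_2$, one of the additional relations lacks a term. In all other cases we
prove the statement as printed. See Subsection \ref{subsec:compare}.
\end{itemize}

\medbreak
We quote three results: Kharchenko's PBW theorem \cite{Kh1}, Heckenberger's
reflection theorem \cite{H}, and the convexity of the order of Lyndon words
\cite{A2}. The last one serves only to see that the powers of root vectors
vanish, as a result of Rosso does in \cite{A1}. No result of \cite{A1} and
no known presentation is used.

Some ideas come from earlier work. Lowering the height by reflections is
used in \cite{H,A1}. That higher relations are reflections of quantum Serre
relations is a guiding principle of \cite{A3}. The reduction to rank one is
in the spirit of Demazure's proof of Bott's theorem \cite{D}. Relations in
the degrees (C1), (C2) of Table \ref{table}, and a $G_2$ relation with a
square term, occur in the later list of \cite{A3}. We have not found the
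relations (D), (F1), (F2) in the literature on Nichols algebras, although
the degrees (D) are known for Lie algebras in characteristic $2$ \cite{vdK}.

\medbreak
The article is organized as follows. Section \ref{sec:pbw} recalls Lyndon
words and defines minimal relations. Section \ref{sec:refl} contains the
rank one argument. Section \ref{sec:standard} collects what we need about
standard braidings. Section \ref{sec:degrees} lists the degrees of the
minimal relations, and Section \ref{sec:pres} gives the presentation.

\medbreak
\textbf{Notation.} The field $\kk$ is algebraically closed of characteristic
$0$, and $(n)_q=1+q+\dots+q^{n-1}$. Let $\al_1,\dots,\al_\theta$ be the
canonical basis of $\Z^\theta$. We write $\ga=\sum\ga_i\al_i$ and call
$\sum\ga_i$ the height of $\ga$. The braided vector space $V$ has a basis
$x_1,\dots,x_\theta$ with $\deg x_i=\al_i$ and
$c(x_i\otimes x_j)=q_{ij}x_j\otimes x_i$. Its Nichols algebra is
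$\bB(V)=T(V)/I$. Let $\chi$ be the bicharacter with
$\chi(\al_i,\al_j)=q_{ij}$, and put
$\ct(\al,\beta)=\chi(\al,\beta)\chi(\beta,\al)$, $\qt_{ij}=q_{ij}q_{ji}$.
The scalars $q_{ii}$, $\qt_{ij}$ are the \emph{labels} of $V$. Let $N_\al$
be the order of $\chi(\al,\al)$ if this is a root of unity other than $1$,
and $N_\al=\infty$ otherwise; put $N_i=N_{\al_i}$. A relation $x^\infty=0$
is void. Finally,
\[
[a,b]=(\ad a)b=ab-\chi(\deg a,\deg b)\,ba,\qquad
x_{i_1\dots i_r}=(\ad x_{i_1})\cdots(\ad x_{i_{r-1}})x_{i_r}.
\]

\section{PBW bases and minimal relations}\label{sec:pbw}

\subsection{Lyndon words}
Fix a total order on the letters $x_i$, and order words lexicographically.
In words we write $i$ for $x_i$. A nonempty word is \emph{Lyndon} if it is
smaller than each of its proper ends. A Lyndon word $l$ of length at least
$2$ is a product $uv$ of Lyndon words $u<v$, where $v$ is its smallest
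proper end. Its \emph{hyperletter} is $[l]=[[u],[v]]$, starting from
$[i]=x_i$. It equals $l$ plus a linear combination of greater words.

A word is \emph{bad} if it is congruent modulo $I$ to a linear combination
of greater words of the same degree, and \emph{good} otherwise. Good words
form a basis of $\bB(V)$, and their factors are good. Let $S$ be the set of
good Lyndon words.

\begin{theorem}[{\cite[Theorem 2, Corollaries 1, 2]{Kh1}}; see also
{\cite[\S4]{Kh2}}]\label{khar}
There are numbers $h(l)\in\{N_{\deg l},\infty\}$, $l\in S$, with the
following properties.
\begin{enumerate}
\item[(a)] The good words are the products $l_1^{e_1}\cdots l_r^{e_r}$ with
$l_1>\dots>l_r$ in $S$ and $e_t<h(l_t)$. The corresponding products of
hyperletters form a basis of $\bB(V)$.
\item[(b)] For a Lyndon word $l$, let $\bB_{>l}$ be the subalgebra of
$\bB(V)$ generated by the $[u]$ with $u\in S$, $u>l$. If $l$ is bad, then
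$[l]\in\bB_{>l}$. If $l\in S$ and $h(l)<\infty$, then
$[l]^{h(l)}\in\bB_{>l}$.\qed
\end{enumerate}
\end{theorem}

\subsection{Minimal relations}
Put $\Rel(V)=I/(VI+IV)$. Homogeneous elements of $I$ generate $I$ if and
only if they span $\Rel(V)$. We call $\ga$ a \emph{relation degree} of $V$
if $\Rel(V)_\ga\neq0$. This notion does not depend on the order of the
letters, so we may choose a convenient order for each $\ga$.

An \emph{obstruction} is a bad word all of whose proper factors are good.
The next lemma is standard; compare \cite[\S5]{Kh2}.

\begin{lema}\label{obstr}
\emph{(a)} An obstruction is either $l^{h(l)}$ with $l\in S$, or a Lyndon
word $uv$ with $u<v$ in $S$.

\emph{(b)} For each obstruction $w$ of degree $\ga$, let $r_w\in I_\ga$ be
equal to $w$ plus a combination of greater words. Then the $r_w$ span
$\Rel(V)_\ga$.
\end{lema}

\begin{proof}
(a) Write the obstruction as a non-increasing product of Lyndon words. If
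there are several factors, they are good, and Theorem \ref{khar}(a) shows
that the word is some $l^{h(l)}$. Otherwise it is Lyndon of length at least
$2$.

(b) Modulo $VI+IV$ and the $r_w$, every bad word of degree $\ga$ is a
combination of greater words. So every element of $I_\ga$ reduces to a
combination of good words that lies in $I$, that is, to $0$.
\end{proof}

\section{Reflections and minimal relations}\label{sec:refl}

\subsection{The reflection theorem}
Fix $i$ and write $x=x_i$, $q=q_{ii}$, $N=N_i$. Assume that
\[
m_{ij}=\min\{m\ge0:(m+1)_q(1-q^m\qt_{ij})=0\}
\]
exists for all $j\ne i$; note that $m_{ij}<N$. Put $\pr{\al_j}{i}=-m_{ij}$,
$\pr{\al_i}{i}=2$ and $s_i\ga=\ga-\pr{\ga}{i}\al_i$. Let $V_i$ be the braided
vector space with basis $x'_1,\dots,x'_\theta$ and bicharacter
$\chi'(\al,\beta)=\chi(s_i\al,s_i\beta)$. We call $i$ a \emph{Cartan vertex}
if $\qt_{ij}=q^{-m_{ij}}$ for all $j\ne i$. In that case
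$\ct(\al_i,\ga)=q^{\pr{\ga}{i}}$ for all $\ga$. If $i$ is not Cartan, then
$N=1+\max_jm_{ij}$.

On $\bB(V)$ consider $E=\ad x$ and the skew derivation $F$ given by
\[
F(x_j)=\delta_{ij},\qquad F(ab)=aF(b)+\chi(\deg b,\al_i)^{-1}F(a)\,b.
\]
Expanding $F(xb-\chi(\al_i,\delta)bx)$ gives
\begin{equation}\label{comm}
FE-EF=\chi(\delta,\al_i)^{-1}-\chi(\al_i,\delta)\qquad\text{in degree }\delta.
\end{equation}
Summing over $\delta=\ga,\dots,\ga+m\al_i$, we get in degree $\ga+m\al_i$
\begin{equation}\label{commm}
F^{m+1}E-EF^{m+1}=c_m(\ga)F^m,\qquad
c_m(\ga)=\frac{(m+1)_q\bigl(1-q^m\ct(\al_i,\ga)\bigr)}{q^m\chi(\ga,\al_i)}.
\end{equation}
The same sum gives $FE^{m+1}(x_j)=c_m(\al_j)E^m(x_j)$ for $j\neq i$, and
$c_m(\al_j)\ne0$ for $m<m_{ij}$. Let $M\subset\bB(V)$ be the span of the
$E^m(x_j)$ with $j\ne i$, $0\le m\le m_{ij}$, and let $K$ be the subalgebra
generated by $M$.

\begin{theorem}[{\cite[Proposition 1 and its proof]{H}}]\label{heck}
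We have $E^{m_{ij}+1}(x_j)=0$ for $j\ne i$, and multiplication
$K\otimes\kk[x]/(x^N)\to\bB(V)$ is bijective. There is an algebra embedding
$K\hookrightarrow\bB(V_i)$ that sends degree $\delta$ to degree $s_i\delta$
and $E^{m_{ij}}(x_j)$ to $x'_j$. With $y=x_i'$, multiplication
$K\otimes\kk[y]/(y^N)\to\bB(V_i)$ is bijective, and
$by-\chi(\delta,\al_i)^{-1}yb=F(b)$ for $b\in K_\delta$.\qed
\end{theorem}

\subsection{The rank one argument}
The operators $E$, $F$ preserve $M$. We extend them to the tensor algebra
$T(M)$ by their Leibniz rules. These rules carry \eqref{comm}, and hence
\eqref{commm}, from $M$ to $T(M)$. If $N<\infty$, then $E^N$ and $F^N$ are
skew derivations by the quantum binomial formula. They vanish on $M$, and so
on $T(M)$. Put
\[
R=\ker\bigl(T(M)\to K\bigr),\qquad H=R/(MR+RM),\qquad
|\ga|_i=\sum_{j\ne i}\ga_j.
\]
The space $H$ is $\Z^\theta$-graded, and $E$, $F$ act on it.

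\begin{lema}\label{key}
If $|\ga|_i\ge2$, then $\Rel(V)_\ga\cong(H/EH)_\ga$ and
$\Rel(V_i)_{s_i\ga}\cong(H/FH)_\ga$.
\end{lema}

\begin{proof}
Let $\cA=T(M)\otimes\kk[x]/(x^N)$, with product determined by $[x,b]=E(b)$
for $b\in T(M)$. It is the quotient of $T(V)$ by $x^N$ and the elements
$(\ad x)^{m_{ij}+1}x_j$. These have $|\deg|_i\le1$, so in degree $\ga$ the
ideal they generate lies in $VI+IV$. By Theorem \ref{heck}, the kernel of
$\cA\to\bB(V)$ is $J=R\otimes\kk[x]/(x^N)$. Thus $\Rel(V)_\ga$ is the
component of degree $\ga$ of $J/(\cA^+J+J\cA^+)$, where $\cA^+$ is the
augmentation ideal. Now $J/Jx=R$, and left multiplication by $x$ induces $E$
on this quotient. Therefore
\[
J/(\cA^+J+J\cA^+)=R/(MR+RM+ER)=H/EH.
\]
The elements $E^{m_{ij}}(x_j)$ generate $M$ under $F$. So the same argument
applies to $T(M)\otimes\kk[y]/(y^N)\to\bB(V_i)$, with $F$ in place of $E$.
\end{proof}

\begin{cor}\label{descent}
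Let $\ga$ be a relation degree of $V$ with $|\ga|_i\ge2$, and let
$n=\pr{\ga}{i}$. Then there is an integer $m$, $0\le m<N$, such that
\[
(m+1)_q\bigl(1-q^m\ct(\al_i,\ga)\bigr)=0
\]
and $\ga-(n+m)\al_i$ is a relation degree of $V_i$. If $n>0$ and $i$ is
Cartan, then $n+m\ge N$.
\end{cor}

\begin{proof}
Choose a linear form $\varphi\ne0$ on $H_\ga$ with $\varphi E=0$. Let $m$ be
maximal such that the form $\varphi F^m$ on $H_{\ga+m\al_i}$ is not zero. It
exists because $H_{\ga+m\al_i}=0$ for large $m$, and $m<N$ because $F^N=0$.
Since $\varphi F^m$ kills $FH$, the degree $s_i(\ga+m\al_i)=\ga-(n+m)\al_i$
is a relation degree of $V_i$. By \eqref{commm},
\[
c_m(\ga)\,\varphi F^m=\varphi F^{m+1}E-\varphi EF^{m+1}=0,
\]
so $c_m(\ga)=0$. At a Cartan vertex this means that $(m+1)_q=0$ or
$q^{n+m}=1$. The last claim follows, since $q\ne1$: otherwise all $m_{ij}$
would vanish, and $\ga-(n+m)\al_i$ would have a negative coefficient.
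\end{proof}

\begin{cor}\label{subst}
Let $\rho$ be a polynomial in the $x_j'$, $j\ne i$, of degree $\ga'$ and
height at least $2$. Suppose that $\rho$ vanishes in $\bB(V_i)$ and spans
$\Rel(V_i)_{\ga'}$. Let $T_i(\rho)\in T(V)$ be obtained by the substitution
$x_j'\mapsto(\ad x_i)^{m_{ij}}x_j$. Then $T_i(\rho)$ lies in $I$ and spans
$\Rel(V)_{s_i\ga'}$.
\end{cor}

\begin{proof}
Put $\ga=s_i\ga'$. Since $\ga_i=\sum_{j\neq i}m_{ij}\ga_j$, we have
$T(M)_{\ga+\al_i}=0$. Hence $\Rel(V_i)_{\ga'}=H_\ga$. The map
$H_\ga\to\Rel(V)_\ga$ is onto and sends $\rho$ to $T_i(\rho)$.
\end{proof}

\section{Standard braidings}\label{sec:standard}

\subsection{Definition and labels}

\begin{definition}[\cite{AA1}]
Let $C=(a_{ij})$ be a Cartan matrix of finite type with Weyl group $W$. Then
$V$ is \emph{standard of type} $C$ if, for each $w\in W$, the bicharacter
$\chi\circ(w\times w)$ has $m_{ij}=-a_{ij}$ for all $i\ne j$. It is of
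\emph{Cartan type} if moreover all vertices are Cartan.
\end{definition}

From now on $V$ is standard; so are all the $V_i$. Let $\Delta_+$ be the set
of positive roots of $C$. Until Theorem \ref{main} we assume that the Dynkin
diagram of $C$ is connected, hence a tree. We speak of \emph{short} and
\emph{long} roots and vertices only when there are two lengths, and we call
$\nu\in\{2,3\}$ the ratio of their squares. A short root is conjugate to a
simple root $\al_k$ with $m_{kj}=\nu$ for some $j$. Therefore
\begin{equation}\label{short}
N_\beta>\nu\qquad\text{for every short root }\beta.
\end{equation}
Two distinct neighbours $j,l$ of $i$ satisfy $\qt_{jl}=1$ both in $V$ and in
$V_i$. Expanding $\ct(s_i\al_j,s_i\al_l)=1$ gives
\begin{equation}\label{star}
\qt_{ij}^{\,m_{il}}\;\qt_{il}^{\,m_{ij}}\;q_{ii}^{2m_{ij}m_{il}}=1.
\end{equation}
If $i$ is Cartan, then $\chi(s_i\ga,s_i\ga)=\chi(\ga,\ga)$ for all $\ga$, so
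$V_i$ has the same labels as $V$. In Cartan type it follows that
$\chi(\beta,\beta)$ depends only on the length of the root $\beta$. If it is
$q$ on short roots, then it is $q^\nu$ on long roots.

A \emph{path} $j,k,l$ consists of a vertex $k$ and two distinct neighbours
$j$, $l$.

\begin{lema}\label{cartan}
If $C$ is of type $C_\theta$, $\theta\ge3$, or $F_4$, then $V$ is of Cartan
type.
\end{lema}

\begin{proof}
Let $j,k,l$ be the path with $m_{kj}=2$. By \eqref{short},
$\qt_{ab}=q_{aa}^{-1}$ whenever $a$ is short and $m_{ab}=1$. Then
\eqref{star} gives $\qt_{kj}=q_{kk}^{-2}$. So the short vertices are Cartan,
for every standard $V$ of this type.

Passing to $V_j$ preserves $\qt_{kl}=q_{kk}^{-1}$ and multiplies $q_{kk}$ by
$q_{jj}\qt_{jk}$. Hence $q_{jj}\qt_{jk}=1$, which settles type $C_\theta$. In
type $F_4$, let $a$ be the other neighbour of $j$. Then \eqref{star} shows
that $j$ is Cartan, and the same argument on the path $a,j,k$ shows that $a$
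is Cartan.
\end{proof}

\subsection{The PBW basis}
The following is known from \cite{H,A1}; we include a proof. The degrees
$N_\al\al$ with $\al\in\Delta_+$, $N_\al<\infty$, are called \emph{power
degrees}.

\begin{prop}\label{pbw}
For any order of the letters, $\deg:S\to\Delta_+$ is a bijection, and
$h(l)=N_{\deg l}$.
\end{prop}

\begin{proof}
Write the Hilbert series of $\bB(V)$ as $\prod_\ga(1-t^\ga)^{-e_V(\ga)}$, with
$e_V=0$ outside $\N_0^\theta\setminus\{0\}$. We claim that $e_V$ equals $1$ on
$\Delta_+$, $-1$ on power degrees, and $0$ elsewhere. The degrees of $K$ lie
in $\N_0^\theta\cap s_i\N_0^\theta$. So Theorem \ref{heck} gives the claim on
$\Z\al_i$, and gives $e_V(\ga)=e_{V_i}(s_i\ga)$ off $\Z\al_i$. Every nonzero
$\ga\in\N_0^\theta$ has $\pr{\ga}{i}>0$ for some $i$, because $C$ is of finite
type. The claim follows by induction on the height.

On the other hand, Theorem \ref{khar}(a) gives
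\[
e_V(\ga)=\#\{l\in S:\deg l=\ga\}-\#\{l\in S:h(l)\deg l=\ga\}.
\]
Suppose that $\deg$ is a bijection from $S$ to $\Delta_+$ in heights smaller
than that of $\ga$. Then the last term is at most $1$, and it vanishes unless
$\ga$ is a power degree. Comparing with the claim proves the proposition by
induction.
\end{proof}

Let $l_\al\in S$ be the word of degree $\al$, and put $x_\al=[l_\al]$. Note
that \emph{a Lyndon word whose degree is not a root is bad}. The next result
is deduced in \cite{A2} from the description of coideal subalgebras in
\cite{HS}.

\begin{theorem}[{\cite[\S3]{A2}}; \S2 of the arXiv version]\label{convex}
Let $\beta_1,\dots,\beta_P$ be the positive roots, numbered so that
$l_{\beta_1}<\dots<l_{\beta_P}$. Then
$\beta_t=s_{i_1}\cdots s_{i_{t-1}}\al_{i_t}$ for a reduced expression
$s_{i_1}\cdots s_{i_P}$ of the longest element of $W$.\qed
\end{theorem}

\begin{lema}\label{powers}
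\emph{(a)} A relation degree is a power degree or a sum of two distinct
positive roots. No degree is of both kinds.

\emph{(b)} If $N_\al<\infty$, then $x_\al^{N_\al}$ lies in $I$ and spans
$\Rel(V)_{N_\al\al}$.
\end{lema}

\begin{proof}
(a) The first claim follows from Lemma \ref{obstr}. If
$N_\al\al=\beta+\beta'$ with $\beta\ne\beta'$, then
$N_\al|\al|<|\beta|+|\beta'|$. So $\al$ is short and $N_\al<2\sqrt\nu<\nu+1$,
contrary to \eqref{short}.

(b) Let $\al=\beta_t$. The element $s_{i_t}\cdots s_{i_1}$ makes $\al$
negative and keeps $\beta_{t+1},\dots,\beta_P$ positive. So $N_\al\al$ is not
a sum of these roots, and $x_\al^{N_\al}\in I$ by Theorem \ref{khar}(b). By
(a), the only obstruction of this degree is $l_\al^{N_\al}$. Now apply Lemma
\ref{obstr}(b).
\end{proof}

\section{Degrees of the minimal relations}\label{sec:degrees}

In this section $C$ is not of type $G_2$. In Table \ref{table}, a subdiagram
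$D_r$ consists of a chain $1,\dots,r-2$ and two vertices $r-1$, $r$ attached
to $r-2$. All numberings of this form are allowed, so $D_4$ has three choices
for the vertex $1$. The diagram $F_4$ is the chain $1,2,3,4$ with $m_{32}=2$.
The last column is used only in Section \ref{sec:pres}.

\begin{table}[ht]
\footnotesize\renewcommand{\arraystretch}{1.35}\setlength{\tabcolsep}{4pt}
\begin{tabular}{l|l|l|l|l}
& vertices & degree $\ga$ & condition & element $\rho$\\ \hline\hline
(S) & $j\ne l$ & $(m_{jl}+1)\al_j+\al_l$ & $N_j>m_{jl}+1$ &
$(\ad x_j)^{m_{jl}+1}x_l$\\
(A) & path $j,k,l$; $m_{kj}=m_{kl}=1$ & $\al_j+2\al_k+\al_l$ & $N_k=2$ &
$[x_{kj},x_{kl}]$ or $[x_{jkl},x_k]$\\
(B1) & $m_{kj}=2$ & $3\al_k+2\al_j$ & $N_k=3$, $N_j=2$ & $[x_{kkj},x_{kj}]$\\
(B2) & path $k,j,l$; $m_{kj}=2$ & $3\al_k+2\al_j+\al_l$ & $N_k=3$ &
$[x_{kkjl},x_{kj}]$\\ \hline
(C1) & path $j,k,l$; $m_{kj}=2$ & $\al_j+3\al_k+\al_l$ & $N_k=3$ &
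$[x_{kkj},x_{kl}]$\\
(C2) & path $j,k,l$; $m_{kj}=2$ & $2\al_j+2\al_k+\al_l$ & $N_j=2$ &
$[x_{jk},x_{jkl}]$\\
(D) & $D_r$, $r\ge4$ & $2\sum_{a\le r-2}\al_a+\al_{r-1}+\al_r$ & $N_1=2$ &
$[x_{1\dots(r-2)(r-1)},x_{1\dots(r-2)r}]$\\
(F1) & $F_4$ & $\al_1+2\al_2+3\al_3+3\al_4$ & $N_4=3$ &
$[(\ad x_{43})^2x_{21},[x_{43},x_2]]$\\
(F2) & $F_4$ & $2\al_1+2\al_2+2\al_3+\al_4$ & $N_1=2$ & $[x_{123},x_{1234}]$
\end{tabular}
\medskip
\caption{Relations other than powers of root vectors.}\label{table}
\end{table}

\begin{prop}\label{degrees}
Let $\ga$ be a relation degree of $V$ that is not a power degree. Then $\ga$
occurs in a row of Table \ref{table}, and the condition of that row holds.
\end{prop}

\begin{proof}
By Lemma \ref{powers}, $\ga$ is a sum of two distinct positive roots. If
$\ga=t\al_j+\al_l$, take $j<l$. The only Lyndon word of this degree is
$j^tl$, and it is an obstruction exactly when $t=m_{jl}+1<N_j$. This is row
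(S). From now on we may assume that $|\ga|_i\ge2$ for all $i$.

\medbreak
\textsc{Step I.} \emph{If $\ga$ occurs in the table, then the condition
holds.} Let $i$ be a vertex named in the condition, which reads $N_i=\ga_i$.
In each row $\pr{\ga}{i}>0$. If $i$ is Cartan, Corollary \ref{descent} gives
$N_i\le\ga_i$. If not, $N_i=1+\max_jm_{ij}\le\ga_i$. Equality holds, because
either $\ga_i=2$, or $\ga_i=3$ and $i$ is short.

\medbreak
We prove that $\ga$ occurs in the table by induction on its height, for all
standard $V$ of type $C$ at once. Choose $i$ with $n=\pr{\ga}{i}>0$. Corollary
\ref{descent} gives $m\ge0$ and a relation degree $\ga'=\ga-t\al_i$ of $V_i$,
where $t=n+m$. Primes will denote the data of $V_i$. Put
$d=-\pr{\ga'}{i}=t+m$. Since $t>m$, we have the following three rules:
\begin{equation}\label{rules}
d\le2\ \Rightarrow\ m=0,\ t=d;\qquad
m=0\ \Rightarrow\ \ct'(\al_i,\ga')=1;\qquad
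i\text{ Cartan}\ \Rightarrow\ N_i\le t\le d.
\end{equation}

\medbreak
\textsc{Step II.} \emph{Suppose that $\ga'$ is not a power degree of $V_i$.}
By induction, $\ga'$ occurs in the table and its condition holds for $V_i$.
There are three positions for $i$.

\smallskip
(a) \emph{The vertex $i$ lies in the support of $\ga'$.} The table has only
the following cases with $\pr{\ga'}{i}<0$.
\begin{itemize}
\item Row (S), where $i=l$ and the edge $jl$ is double. Then $d\le2$, and
$\ga$ is in row (B1).
\item Row (A), where $i$ is an end of the path and $m_{ik}=2$. Then $d=2$, and
$\ga$ is in row (B2).
\item Rows (C1), (C2), (F1), (F2), always with $d=1$. These are excluded by
Lemma \ref{cartan} and the third rule.
\end{itemize}

\smallskip
(b) \emph{The vertex $i$ lies outside the support and has two neighbours in
it.} The diagram is a tree, so the support is disconnected. Thus
$\ga'=\al_j+\al_l$ and $d=m_{ij}+m_{il}$. If $d=2$, then $\ga$ is in row (A).
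If $d=3$, then $i$ is short, and it is Cartan by Lemma \ref{cartan}. So $t=3$,
and $\ga$ is in row (C1).

\smallskip
(c) \emph{The vertex $i$ lies outside the support and has one neighbour $a$ in
it.} Then $d=m_{ia}\ga'_a$ and $\ct'(\al_i,\ga')=(\qt'_{ia})^{\ga_a'}$. The
first two rules exclude $\ga_a'=1$. So $\ga'_a\ge2$. Recall that a diagram
with a double edge has no branch point. This leaves the following cases.
\begin{itemize}
\item $\ga'=2\al_a+\al_l$ in row (S), so $N'_a>2$. If $m_{ai}=2$, then $d=2$
and $\ga$ is in row (C2). If $m_{ai}=1$, then $\qt'_{ia}=(q'_{aa})^{-1}$ is
not $\pm1$, so $m\ne0$. This forces $m_{ia}=2$, $d=4$, $t=3$, and $\ga$ is in
row (B2).
\item $\ga'=3\al_a+\al_l$ in row (S), so $N'_a>3$. The vertices $a$, $i$ are
short, and $V$ is of Cartan type by Lemma \ref{cartan}. Then $N_i=N'_a>3=d$,
contrary to the third rule.
\item Row (A) with $a=k$, or row (D). In the latter case $a=1$, because $C$ is
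of finite type. In both cases $d=2$, and $\ga$ is in row (D).
\item Row (B1) with $a=k$. By Lemma \ref{cartan}, $q'_{jj}=(q'_{kk})^2$. This
contradicts $N'_k=3$, $N'_j=2$.
\item Row (B1) with $a=j$. Then $d=2$, so $\qt'_{ij}=-1$. As $q'_{jj}=-1$,
\eqref{star} gives $\qt'_{jk}=-1$. Reflecting $V_i$ at $k$ preserves the label
$-1$ of the edge $ij$, and gives $j$ the label
$q'_{jj}(\qt'_{jk})^2(q'_{kk})^4=-q'_{kk}$, of order $6$. This contradicts
$m_{ji}=1$.
\item Row (B2) with $a=k$. The type is $F_4$ and $d=3$. By Lemma \ref{cartan},
$t\ge N_i\ge3$. So $\ga$ is in row (F1).
\item Row (C2) with $a=j$. The type is $F_4$ and $d=2$. So $\ga$ is in row
(F2).
\end{itemize}

\medbreak
\textsc{Step III.} \emph{Suppose that $\ga'=N'_\beta\beta$ is a power degree
of $V_i$.} Then $m\ge1$, for otherwise $\ga=s_i\ga'$ would be a power degree
of $V$. Give the shortest roots squared length $1$. A sum of two distinct
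positive roots then has squared length at most $6$. From
$\ga=N'_\beta\beta+t\al_i$ and $t+m=-N'_\beta\pr{\beta}{i}$ we obtain
\[
|\ga|^2=\begin{cases}
(t^2+tm+m^2)\,|\beta|^2 & \text{if }|\beta|=|\al_i|,\\
t^2+m^2 & \text{if $\beta$ is short and $\al_i$ is long},\\
(t^2+m^2)/2 & \text{if $\beta$ is long and $\al_i$ is short}.
\end{cases}
\]
As $t>m\ge1$, the first case is impossible. The second gives
$(N'_\beta,t)=(3,2)$. The third, where $t+m$ is even, gives
$(N'_\beta,t)=(2,3)$. In Cartan type the third rule would now give $N=3$ on
short roots and $N=2$ on long roots, which is impossible. So the type is
$B_\theta$, by Lemma \ref{cartan}.

Write $\al_a=\ep_a-\ep_{a+1}$ for $a<\theta$, and $\al_\theta=\ep_\theta$. We
have shown that $\ga=2\ep_a+\ep_b$ with $a<b$, and that
\begin{equation}\label{which}
\text{either $i=a=b-1$, \quad or $i=b=\theta$.}
\end{equation}
If $(a,b)=(\theta-1,\theta)$, then $\ga$ is in row (B1). Otherwise we start
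again with another vertex: $i=b$ if $b<\theta$, and $i=a$ if $b=\theta$. This
vertex has $\pr{\ga}{i}>0$ and violates \eqref{which}, so Step II applies to
it.
\end{proof}

\section{Presentation by generators and relations}\label{sec:pres}

\subsection{Types other than $G_2$}

\begin{lema}\label{elements}
In each row of Table \ref{table}, the element $\rho$ lies in $I$ and spans
$\Rel(V)_\ga$, whether or not the condition holds. In row (A) this is true for
each of the two elements.
\end{lema}

\begin{proof}
We begin with four elements that are hyperletters $[w]$. In each case we show
that $[w]\in I$ and that $w$ is the only possible obstruction of degree $\ga$.
Lemma \ref{obstr}(b) then applies. These degrees are not power degrees, so
their obstructions are Lyndon.

\emph{Row (S).} For $j<l$, the only Lyndon word is $w=j^{m_{jl}+1}l$, and
$[w]\in I$ by Theorem \ref{heck}.

\emph{Row (A), second element.} Take $j<k<l$ and $w=jklk$. The other Lyndon
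words $jkkl$, $jlkk$ contain the bad words $jkk$, $jl$. The words of $S$ that
contain $j$ and have degree at most $\ga$ are $j$, $jk$, $jkl$. They are all
smaller than $w$, so $[w]\in I$ by Theorem \ref{khar}(b).

\emph{Rows (B1), (B2).} Take $k<j<l$, and $w=kkjkj$ or $w=kkjlkj$
respectively. The words $kl$, $kkkj$, $kkjkj$ are bad, and $w$ is the only
Lyndon word of its degree with none of them as a proper factor. The words of
$S$ in these letters with more $k$'s than $j$'s are $k$, $kkj$ and, in row
(B2), $kkjl$. They are all smaller than $w$, which has more $k$'s than $j$'s.
So $[w]\in I$ by Theorem \ref{khar}(b).

The remaining elements are obtained successively from Corollary \ref{subst}:
\begin{align*}
\text{(A), first element}&:\ T_k(x_{jl}); &
\text{(C1)}&:\ T_k(x_{jl}); &
\text{(C2)}&:\ T_j(x_{kkl});\\
\text{(D)}&:\ T_1T_2\cdots T_{r-2}(x_{r-1,r}); &
\text{(F1)}&:\ T_4([x_{3321},x_{32}]); &
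\text{(F2)}&:\ T_1([x_{23},x_{234}]).
\end{align*}
These agree with the table up to rebracketing by the rule
$[[u,v],w]=[u,[v,w]]$, which is valid when $[u,w]=0$. The differences lie in
the ideal generated by the $x_{ab}$ with $m_{ab}=0$, hence in $VI+IV$.
\end{proof}

\subsection{Type $G_2$}
Let $m_{12}=3$. Put $q=q_{11}$, $r=\qt_{12}$, $p=q_{22}$,
$z_t=(\ad x_1)^tx_2$, $u=[z_2,z_1]$, and
\[
\kappa=q^2q_{12}(1-rp)-
\frac{(3)_q(1-q^2r)(1-q^8r^3p)}{q^3q_{21}\,(2)_q(1-qr)}.
\]
The denominator is not zero, because $m_{12}=3$. Consider the elements
\begin{equation}\label{g2}
[z_3,z_2],\qquad[z_2,u],\qquad[u,z_1],\qquad[x_1,u]-\kappa z_2^2.
\end{equation}

\begin{lema}\label{lemaG2}
The elements \eqref{g2} lie in $I$. Together with the $x_\al^{N_\al}$ and the
quantum Serre elements, they span $\Rel(V)$. They are zero in $\Rel(V)$ if
$N_1\ne4$ and $N_2\ne2$.
\end{lema}

\begin{proof}
Take $1<2$. Since $122$ is bad, Proposition \ref{pbw} shows that $S$ consists
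of
\[
1<1112<112<11212<12<2.
\]
Form the products of two of these words in increasing order. Discard the good
ones, and those with $122$ or $1112112$ as a proper factor. What remains is
$11112$, $122$, whose degrees are covered by the quantum Serre elements as in
row (S), and
\[
1112\cdot112,\qquad112\cdot11212,\qquad11212\cdot12,\qquad1\cdot11212.
\]
These are the smallest words of the elements \eqref{g2}. So the second claim
follows from the first, by Lemmata \ref{obstr} and \ref{powers}.

The ratio of $1$'s to $2$'s decreases strictly along $S$. Each of the first
three words is a product of consecutive words of $S$, so its ratio exceeds
that of every greater word of $S$. Its hyperletter therefore lies in $I$, by
Theorem \ref{khar}(b). For the fourth element take $i=1$ in Section
\ref{sec:refl}, so that $F(z_{t+1})=c_tz_t$ with $c_t=c_t(\al_2)$. The Leibniz
rules give, in $\bB(V)$,
\begin{align*}
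[x_1,u]=E([z_2,z_1])&=[z_3,z_1]+q^2q_{12}(1-rp)\,z_2^2,\\
0=F([z_3,z_2])&=c_1[z_3,z_1]+q^{-2}q_{21}^{-1}c_2(1-q^8r^3p)\,z_2^2.
\end{align*}
Eliminating $[z_3,z_1]$ gives $[x_1,u]=\kappa z_2^2$.

Finally, let $N_1\neq4$ and $N_2\ne2$. Then $V$ is of Cartan type, $p=q^3$,
$N_1\ge5$ and $N_2\ge3$. Suppose that the degree $\ga=(\ga_1,\ga_2)$ of one of
the elements \eqref{g2} is a relation degree, and apply Corollary
\ref{descent}. If $\ga$ is $(5,2)$, $(5,3)$ or $(4,2)$, then $\pr{\ga}{1}>0$.
So $N_1=\ga_1=5$, and $\ga_2\al_2$ is a relation degree of $V_1$. This is
false, as $N_2=5$. If $\ga=(4,3)$, then $\pr{\ga}{2}>0$. So $N_2=3$, and
$4\al_1$ is a relation degree of $V_2$. This is false, as $N_1\ne4$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{main}
Let $V$ be a standard braided vector space of finite type, and fix any order
of the letters. Then $\bB(V)$ is presented by the generators
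$x_1,\dots,x_\theta$ and the following relations:
\begin{enumerate}
\item $x_\al^{N_\al}=0$, for $\al\in\Delta_+$ with $N_\al<\infty$;
\item $(\ad x_i)^{m_{ij}+1}x_j=0$, for $i\ne j$;
\item $\rho=0$, for each occurrence of one of the rows (A)--(F2) of Table
\ref{table} whose condition holds;
\item the vanishing of the four elements \eqref{g2}, for each component of
type $G_2$ with $N_1=4$ or $N_2=2$.
\end{enumerate}
The relations in (3) and (4) hold in $\bB(V)$ even when their conditions fail.
The products $x_{\beta_P}^{h_P}\cdots x_{\beta_1}^{h_1}$ with
$0\le h_t<N_{\beta_t}$ form a basis of $\bB(V)$.
\end{theorem}

\begin{proof}
The basis is given by Theorem \ref{khar} and Proposition \ref{pbw}, whose
proof does not use connectedness. Let the diagram be connected. By Lemmata
\ref{powers}, \ref{elements}, \ref{lemaG2} and Proposition \ref{degrees}, the
listed elements lie in $I$ and span $\Rel(V)$. Hence they generate $I$.

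In general, the relations (2) make letters from different components commute
up to scalars. So the algebra defined by (1)--(4) is spanned by products of
the algebras of the components, and hence by the stated monomials. It
therefore maps isomorphically onto $\bB(V)$.
\end{proof}

\subsection{Comparison with the original statement}\label{subsec:compare}
The theorems of \cite[\S\S5.2--5.5]{A1} use the relations (1), (2), (A), (B1),
(B2), and four relations in type $G_2$. They impose (B1) and (B2) whenever
$N_k=3$ or $N_j=2$, which does not change the ideal. So Theorem \ref{main}
contains the theorems for the standard types $A_\theta$ and $B_\theta$ as
printed. It also contains those for $G_2$ and for Cartan type, with two
exceptions.

First, the last element of \eqref{g2} appears in \cite{A1} as $[x_1,u]$. Since
$z_2^2\ne0$ in $\bB(V)$ by \eqref{short}, that relation holds only if
$\kappa=0$. In Cartan type $rp=1$ and $q^8r^3p=q^2\ne1$, so $\kappa\neq0$.

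Second, the rows (C1)--(F2) are absent from \cite{A1}. In Cartan type, one of
their conditions holds exactly for $D_\theta$ ($\theta\ge4$) and $E_\theta$
with $q=-1$, and for $C_\theta$ ($\theta\ge3$) and $F_4$ with $q$ of order $3$
or $4$. The list in \cite{A1} has no element in these degrees. By the next
result, it does not generate $I$ in these cases.

\begin{prop}\label{needed}
Let $V$ be of connected Cartan type other than $G_2$. If the condition of a
row of Table \ref{table} holds, then its degree $\ga$ is a relation degree.
\end{prop}

\begin{proof}
In row (S) there are no obstructions in smaller degrees, so $\rho\ne0$ in
$\Rel(V)$. The condition of (B1) never holds in Cartan type. In any other row,
let $i$ be the vertex named in the condition, and put $N=N_i$ and
$\ga^0=\ga-N\al_i$. Then $\ga^0$ occurs in the table and its condition holds.
Indeed, (A), (B2), (C1), (C2) lead to (S); (D) leads to (A) or (D); (F1) leads
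to (B2); and (F2) leads to (C2). As $V_i$ has the same labels as $V$, by
induction $\ga^0$ is a relation degree of $V_i$.

The number $d=-\pr{\ga^0}{i}$ equals $N$, except in row (B2), where $d=N+1$.
Apply Corollary \ref{descent} to $V_i$ and $\ga^0$. It shows that
$\ga^0+(d-m)\al_i$ is a relation degree of $V$ for $m=d-N$ or for $m=N-1$. In
every row, the second choice gives a root. No root occurs in the table, so a
root is not a relation degree, by Proposition \ref{degrees}. The first choice
gives $\ga$.
\end{proof}

\begin{obs}
For $D_4$ with $q=-1$, a dimension count gives an independent check. Let
$\ga=2\al_1+2\al_2+\al_3+\al_4$, and let $U$ be the six-dimensional space
generated by $x_1$ under $\ad x_2$, $\ad x_3$, $\ad x_4$. The kernel of
$U\otimes U\to\bB(V)$ has dimension $6-3=3$ in degree $\ga$, and dimension $1$
in each degree $\ga-\al_j$, $j=2,3,4$. For $j=3,4$ it is spanned by
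$\ad x_4(x_{21}\otimes x_{21})$ and $\ad x_3(x_{21}\otimes x_{21})$
respectively. Since $\ad x_3$ and $\ad x_4$ commute up to a scalar, the
relations of smaller degree produce at most two of the three dimensions.
\end{obs}

\end{document}
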